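\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VN}{V\~{u} Ng\d{o}c}

\title{\bf A Delzant construction for the minimal models of compact symplectic semitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

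\begin{document}
\maketitle

\begin{abstract}
Kane, Palmer and Pelayo sorted the minimal compact symplectic semitoric manifolds into seven families by means of a combinatorial invariant, the helix. We determine the manifolds themselves. The main tool is a semitoric version of Delzant's construction. Every compact marked semitoric polygon, minimal or not and simple or not, is realized on a symplectic quotient of a variety with one trinomial equation for each focus-focus point, by a momentum map which is affine in the squared moduli of the coordinates. Such global formulas were previously known for special families only. We combine the construction with a list of the minimal marked polygons, and with a way of prescribing the remaining invariants, to obtain all minimal models up to isomorphism.
\end{abstract}

\section{Introduction}

By the work of Atiyah~\cite{At} and Guillemin--Sternberg~\cite{GS}, the momentum map of a symplectic toric manifold has a convex polytope as its image. Delzant~\cite{De} showed that the polytope determines the manifold, and he gave a formula for it: the manifold is a symplectic quotient of $\C^d$ by a torus, and the momentum map is an affine function of $|z_1|^2,\dots,|z_d|^2$. In dimension four this turns the list of minimal fans~\cite{Fu} into a list of manifolds, namely $\CP^2$, $\CP^1\times\CP^1$ and the minimal Hirzebruch surfaces.

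A symplectic semitoric manifold is a four-dimensional integrable system $(M,\om,F=(J,H))$ in which only $J$ is required to generate a circle action, and focus-focus singular points are allowed. Pelayo and \VN~\cite{PV1,PV2} classified the simple ones, and Palmer, Pelayo and Tang~\cite{PPT} removed the assumption of simplicity. Three of the five invariants are collected in the \emph{marked polygon}. The other two are the Taylor series and the twisting index. The existence part of the classification is proved by gluing local models, and it gives no global formula for $M$ or $F$.

\begin{definition}
A symplectic semitoric manifold is \emph{minimal} if it is not a toric blowup of another one at an elliptic-elliptic point.
\end{definition}

\begin{theorem}[Kane--Palmer--Pelayo~\cite{KPP}]
The helices of the minimal compact simple symplectic semitoric manifolds with at least one focus-focus point form seven families.
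\end{theorem}

The helix is the analogue of the fan, and it retains only a discrete part of the marked polygon. The theorem therefore leads to the following question.

\medskip
\noindent{\bf Main Question}. \emph{Which symplectic manifolds, with which momentum maps, make up the seven families?}
\medskip

The closest earlier work is by Le Floch and Palmer~\cite{LP1,LP2}. They list the marked polygons of the first three families and, using also earlier examples such as~\cite{HP}, obtain explicit systems for them. They show that the other four families arise from a second kind of blowup, which creates a focus-focus point. They also point out that their techniques do not give a universal method, comparable to Delzant's, for passing from a marked polygon to a system; see~\cite[Section 1.1]{LP2} and~\cite[Section 6.6]{Pa}. Further explicit systems were found by De Meulenaere and Hohloch~\cite{DH}, with four focus-focus points, and by Mura~\cite{Mu}, with any positive even number. All these explicit systems live on toric manifolds, with $J$ taken from the toric action. That is impossible for some minimal models, as Section~\ref{sec_ex7} shows.

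We give a universal method (Theorem~\ref{thm_construction}) and use it to answer the question.

\medskip
\noindent{\bf Main Theorem}. \emph{Up to reflections, the marked polygons of the minimal compact symplectic semitoric manifolds with $c>0$ focus-focus points, simple or not, are those of Theorem~\ref{thm_minimal}. Each is realized on a symplectic quotient, by a torus, of the variety
\[
 u_iw_i=\ep(A-\zeta_iB),\qquad i=1,\dots,c,
\]
where $A,B$ are the monomials listed in that theorem, by a map $(J,H)$ which is affine in the squared moduli of the coordinates. Up to reflections and isomorphisms, every such minimal manifold is obtained from one of these models by corrections $H\mapsto H+\psi(J,H)\chi$ as in Theorem~\ref{thm_all}.}
\medskip

Two ingredients are not in closed form. First, our formulas for $\ep$ and $\zeta_i$ give the polygon exactly, but the heights of the marked points only up to an arbitrarily small error, which is then removed by a fixed point argument. Second, the smooth function $\psi$ carries the Taylor series, which are arbitrary formal series, and it is found recursively.

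We end with the idea of the proof. The equations come from algebraic geometry: they are the trinomial relations in the Cox ring of a rational surface with a $\C^*$-action, due to Hausen and S\"u\ss~\cite{HS}. Conic bundles of this shape also carry the Lagrangian fibrations of Gross~\cite{Gr} and Auroux~\cite{Au}, whose second component would here be $|A/B|$. That function is singular or degenerate at the points which should be elliptic-elliptic. We use instead a component of the momentum map of the ambient torus, and the main work is to control its critical points. On a reduced space they are the critical points of the sum of a radial function and a convex function with small gradient. The radial function need not be convex, but it is strictly convex wherever its gradient is small (Lemma~\ref{lem_concave}). This excludes hyperbolic and degenerate points, uniformly over all the reduced spaces.

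\subsubsection*{Structure of the article}
Section~\ref{sec_results} states the results and Section~\ref{sec_background} collects the facts that we quote. The models are defined in Section~\ref{sec_construction}. Their singular points are found in Section~\ref{sec_singular} and their marked polygons in Section~\ref{sec_polygon}. Section~\ref{sec_minimal} classifies the minimal marked polygons, Section~\ref{sec_examples} gives examples, and Section~\ref{sec_all} treats the remaining invariants.

\section{Main results}\label{sec_results}

\begin{definition}[\cite{PV1}]
A \emph{compact symplectic semitoric manifold} $(M,\om,F=(J,H))$ is a closed connected symplectic $4$-manifold with two Poisson commuting functions such that $J$ generates an effective circle action of period $2\pi$, and every singular point of $F$ is non-degenerate of elliptic-regular, elliptic-elliptic or focus-focus type. An \emph{isomorphism} is a symplectomorphism which pulls $(J',H')$ back to $(J,f(J,H))$, where $f$ is smooth and has positive derivative in its second variable. The \emph{reflections} are $J\mapsto-J$ and $H\mapsto-H$.
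\end{definition}

The manifold is \emph{simple} if no level of $J$ contains two focus-focus points. We do not assume this. A corner of a rational polygonal curve is \emph{Delzant} if the primitive normals of its two edges form a basis of $\Z^2$. We write $(a)^+=\max(a,0)$.

\begin{definition}\label{def_polygon}
A \emph{marked polygon} consists of a convex function $\beta$ and a concave function $\tau$ on an interval $[x_-,x_+]$, both piecewise affine with rational slopes, and of pairs $(\la_i,h_i)$, $i=1,\dots,c$, not necessarily distinct, with $x_-<\la_i<x_+$. Putting
\[
 L(x)=\tau(x)-\beta(x)-\sum_{i=1}^c(x-\la_i)^+,
\]
we require that:
\begin{enumerate}
\item $L>0$ on $(x_-,x_+)$, and $0<h_i<L(\la_i)$;
\item the corners of the graphs of $\beta$ and $\tau$ are Delzant;
\item the corners of $\Delta=\{\beta(x)\le y\le\beta(x)+L(x)\}$ on the lines $x=x_\pm$ are Delzant.
\end{enumerate}
We identify marked polygons that differ by a reordering of the pairs, or by adding one function $kx+b$, with $k\in\Z$ and $b\in\R$, to both $\beta$ and $\tau$.
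\end{definition}

This is the marked semitoric polygon of~\cite{LP1,LP2}. The polygon $\Delta$ is the representative with all cuts upwards, the marked points are $(\la_i,\beta(\la_i)+h_i)$, and $\tau$ is the top boundary with the bends caused by the cuts removed. Let $l_1,\dots,l_{d'}$ be the denominators of the slopes of $\beta$ from left to right, and let $m_1,\dots,m_{d''}$ be those of $\tau$. Let $d$ be $d'+d''$ plus the number of vertical edges of $\Delta$.

\begin{theorem}\label{thm_construction}
Every marked polygon is the marked polygon of a compact symplectic semitoric manifold $(M,\om,F)$ of the following form. The manifold $(M,\om)$ is a K\"ahler quotient, by a torus of dimension $d+c-2$, of the subvariety of $\C^{d+2c}$ given by
\begin{equation}\label{eqn_V}
 u_iw_i=\ep(A-\zeta_iB),\quad i=1,\dots,c,\qquad
 A=\prod_{j=1}^{d'}\xi_j^{l_j},\quad B=\prod_{k=1}^{d''}\eta_k^{m_k},
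\end{equation}
for suitable constants $\ep,\zeta_i$, and $F$ is an affine function of the squared moduli of the coordinates.
\end{theorem}

The torus, the map $F$ and the constants are specified in the complete version, Theorem~\ref{thm_precise}.

For the next statement, a primitive normal $v_i$ in a fan has \emph{self-intersection number} $-a$ if $v_{i-1}+v_{i+1}=av_i$. We write $[a_1,\dots,a_r]=a_1-1/(a_2-\cdots-1/a_r)$ for a continued fraction with all $a_j\ge2$. Every rational number greater than $1$ has exactly one such expansion.

\begin{theorem}\label{thm_minimal}
A compact symplectic semitoric manifold with $c>0$ focus-focus points is minimal if and only if, after reflections and a translation of $J$, its marked polygon is of one of the following seven mutually exclusive types. In all of them the heights $h_i\in(0,L(\la_i))$ are arbitrary.

In types {\rm(1)--(3)} the parameters $\la_i$ and $\alpha$ are arbitrary positive numbers, and $k\neq2$ is a positive integer.
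\[
\begin{array}{c|c|c|c|c|c|c}
 \text{\rm type}&c&[x_-,x_+]&\beta&\tau&A&B\\ \hline
 (1)&1&[0,2\la_1]&0&x/2&\xi_1&\eta_1^2\\
 (2)&2&[0,\la_1+\la_2]&0&x&\xi_1&\eta_1\\
 (3)&1&[0,\alpha+k\la_1]&(x-\alpha)^+/k&x&\xi_1\xi_2^k&\eta_1
\end{array}
\]

In types {\rm(4)--(7)}, $\beta$ and $\tau$ are the bottom and top boundaries of a Delzant polygon $\widehat\Delta$ with a vertical edge $e$ on the line $x=x_+$. The $\la_i\in(x_-,x_+)$ are arbitrary subject to $\sum_i(x_+-\la_i)<\operatorname{length}(e)$. The polygon $\widehat\Delta$ is arbitrary subject to having the following self-intersection numbers, read counter-clockwise from $e$.
\[
\begin{array}{c|c|l|c|c}
 \text{\rm type}&\text{\rm self-intersection numbers}&\text{\rm conditions}&A&B\\ \hline
 (4)&(1,1,1)&c\ne2&\xi_1&\eta_1\\
 (5)&(0,-n,0,n)&n\ge2,\ c\ne1&\xi_1&\eta_1^n\eta_2\\
 (6)&(n,0,-n,0)&n\in\Z\setminus\{1,c-1\}&\xi_1&\eta_1
\end{array}
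\]
In type {\rm(7)} there is no condition on $c$, and the numbers are
\[
 (-1,-b_{r'},\dots,-b_1,\,-n-1,\,0,\,n,\,-a_1,\dots,-a_r),
\]
where $n\ge1$, $p/q=[a_1,\dots,a_r]$ and $p/(p-q)=[b_1,\dots,b_{r'}]$ for coprime integers $0<q<p$. Here
\[
 A=\xi_1^p\xi_2^q\cdots\xi_{r+1},\qquad B=\eta_1^{np+q}\eta_2^p\eta_3^{p-q}\cdots\eta_{r'+2},
\]
the exponents being continued by $l_{j+2}=a_jl_{j+1}-l_j$ and $m_{k+3}=b_km_{k+2}-m_{k+1}$.
\end{theorem}

The numbering follows~\cite{KPP}, except that their helix of type (3) with a horizontal vector is counted here under type (4). The polygons of types (1)--(3), and the fact that the others come from chopping a vertical wall, are in~\cite{LP2}. We give a short proof of the whole list which does not use either classification.

\begin{theorem}\label{thm_all}
Let $(M,\om,(J,H))$ be a model from Theorem~\ref{thm_construction}. Every compact symplectic semitoric manifold with the same marked polygon is isomorphic to $(M,\om,(J,H'))$, where $H'$ is obtained from $H$ by finitely many corrections
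\[
 H\longmapsto H+\psi(J,H)\,\chi,
\]
with $\psi\in C^\infty(\R^2)$ and with $\chi\colon M\to[0,1]$ smooth and $S^1$-invariant. One correction suffices if the pairs $(\la_i,h_i)$ are distinct, and so in particular for simple manifolds.
\end{theorem}

The Main Theorem is the conjunction of Theorems~\ref{thm_construction}, \ref{thm_minimal} and~\ref{thm_all}.

\section{Background: Invariants of symplectic semitoric manifolds}\label{sec_background}

Let $(M,\om,F)$ be a compact symplectic semitoric manifold with focus-focus points $p_1,\dots,p_c$. Write $M_x=J^{-1}(x)/S^1$, and let $2\pi\mathcal A(x,h)$ be the symplectic area of $\{H\le h\}\subset M_x$.

\begin{theorem}[\cite{VN2}; see also \cite{PV2,LP2}]\label{thm_VN}
The fibers of $F$ are connected. There is a unique marked polygon with the following properties: $J(M)=[x_-,x_+]$; the area of $M_x$ is $2\pi L(x)$; $\la_i=J(p_i)$ and $h_i=\mathcal A(F(p_i))$; and, for $I(x,h)=\beta(x)+\mathcal A(x,h)$, the map $(J,I\circ F)$ generates an effective $\T^2$-action over the complement of the vertical half-lines going up from the points $F(p_i)$.
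\end{theorem}

In particular, for $x_-<x<x_+$, the orbit on which $H|_{J^{-1}(x)}$ is minimal is a fixed point if $\beta$ has a corner at $x$. It has a stabilizer of order $l_j$ if $x$ is interior to the $j$th affine piece of $\beta$.

The \emph{helix} is read off as follows. Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. List the primitive upward normals of the graph of $\beta$ from left to right, then $(-1,0)$ if $L(x_+)>0$, then the images under $T^c$ of the primitive downward normals of the graph of $\tau$ from right to left, and finally $(1,0)$ if $L(x_-)>0$. Call these $v_0,\dots,v_{d-1}$, and extend by $v_{i+d}=T^cv_i$. Then $\det(v_i,v_{i+1})=1$, and self-intersection numbers are defined as for fans.

\begin{prop}[{\cite[Section 4.3]{KPP}; see \cite{LP2} for the non-simple case}]\label{prop_blowdown}
The manifold is minimal if and only if no vector of its helix has self-intersection number $-1$.
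\end{prop}

Finally, let $o=(\la,h_0)$ be a focus-focus value, and number the focus-focus points over $o$ by $\nu=0,1,\dots$ in the cyclic order given by the flow of $H$. For each of them, Eliasson's theorem gives a local diffeomorphism $\mathcal E_\nu(x,h)=(x-\la,e_\nu(x,h))$, with $e_\nu(o)=0$ and $\partial_he_\nu>0$, such that $\mathcal E_\nu\circ F$ is the standard quadratic model in suitable symplectic coordinates. Identify $\R^2$ with $\C$. The function
\begin{equation}\label{eqn_S}
 S=2\pi I+\sum_\nu\operatorname{Im}(\mathcal E_\nu\log\mathcal E_\nu-\mathcal E_\nu)+2\pi k_o(\la-x)^+
\end{equation}
extends smoothly across $o$. Here the logarithm is cut along the positive imaginary axis, and $k_o$ is an integer determined by the marked polygon. The \emph{action series} at $o$ is the Taylor series of $S\circ\mathcal E_0^{-1}$. Its constant term is $2\pi I(o)$, and it includes the twisting index. The \emph{transition series} are the Taylor series of the maps $\mathcal E_\nu\circ\mathcal E_0^{-1}$.

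\begin{theorem}[\cite{PV1,PPT}]\label{thm_PPT}
Two compact symplectic semitoric manifolds are isomorphic if they have the same marked polygon and, for a common choice of $\beta$, the same action and transition series at corresponding focus-focus values.
\end{theorem}

\section{From marked polygons to symplectic manifolds}\label{sec_construction}

\subsection{The construction}

Fix a marked polygon. For $c=0$ what follows is Delzant's construction, so we assume $c>0$. Let $\beta_j$ and $\tau_k$ be the affine pieces of $\beta$ and $\tau$, and extend $\beta=\max\beta_j$, $\tau=\min\tau_k$ and $L$ to $\R$. We consider the following affine functions of $(x,y,\rho)\in\R^2\times\R^c$, and attach one complex coordinate to each:
\begin{equation}\label{eqn_moduli}
\begin{aligned}
 |\xi_j|^2&=X_j:=l_j\big(y-\beta_j(x)\big),&\qquad |u_i|^2&=\rho_i,\\
 |\eta_k|^2&=Y_k:=m_k\big(\tau_k(x)-y-\rho_1-\dots-\rho_c\big),& |w_i|^2&=\rho_i-x+\la_i,\\
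 |z_\pm|^2&=\pm(x_\pm-x).
\end{aligned}
\end{equation}
The coordinate $z_\pm$ and its equation are included only if $L(x_\pm)>0$, so there are $d+2c$ coordinates. The gradient of a right-hand side lies in $\Z^{c+2}$, and we call it the \emph{normal} of the coordinate. The normals define a homomorphism $\T^{d+2c}\to\T^{c+2}$, whose kernel we denote by $K$.

Give $\C^{d+2c}$ the symplectic form $\sum_a\dd|z_a|^2\wedge\dd\arg z_a$. Let $V$ be the variety~\eqref{eqn_V}, and let $\widetilde M$ be the set of points of $V$ which satisfy~\eqref{eqn_moduli} for some $(x,y,\rho)$, necessarily unique. Define
\[
 M=\widetilde M/K,\qquad F=(J,H)=(x,y).
\]

Put $C_i=\ep(A-\zeta_iB)$ and
\[
 s=y-\beta(x),\qquad t=\tau(x)-y-\sum_i\rho_i,\qquad r_i=\rho_i-(x-\la_i)^+.
\]
These satisfy
\begin{equation}\label{eqn_sum}
 s+t+\sum_ir_i=L(x).
\end{equation}
Let $P\subset\R^{c+2}$ be the set where all right-hand sides of~\eqref{eqn_moduli} are non-negative. On $P$ we have $s,t,r_i\ge0$, so $L(x)\ge0$. Since $L$ is concave, it follows that $x\in[x_-,x_+]$ on $P$, and that $P$ is compact. For fixed $x$ we have $|A|=E_x(s)$ and $|B|=G_x(t)$, where
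\[
 E_x(s)=\prod_j\big(l_j(s+\beta(x)-\beta_j(x))\big)^{l_j/2},\qquad
 G_x(t)=\prod_k\big(m_k(t+\tau_k(x)-\tau(x))\big)^{m_k/2}.
\]
Both are increasing homeomorphisms of $[0,\infty)$. We often drop the index $x$.

It remains to choose the constants. Let $l=\sum l_j$ and $m=\sum m_k$, and let $D$ be the largest value taken on $P$ by any $X_j$ or $Y_k$. Choose $\de>0$ with $3\de\le h_i\le L(\la_i)-3\de$ for all $i$. Then $\de\le\max L\le D$. For $\si$ in the cube $\prod_i[h_i-\de,h_i+\de]$ set
\begin{equation}\label{eqn_zeta}
 \zeta_i=e^{2\pi\sqrt{-1}\,i/c}\,\frac{E_{\la_i}(\si_i)}{G_{\la_i}(L(\la_i)-\si_i)}.
\end{equation}
These numbers are nonzero and distinct. Let $\Lambda$ be the maximum of $\sum|\zeta_i|$ on the cube, and choose $\ep>0$ with
\begin{equation}\label{eqn_eps}
 \ep\big(cD^{l/2}+m^3\Lambda D^{m/2}\big)\le\de/2.
\end{equation}

\begin{theorem}\label{thm_precise}
For every $\si$ in the cube, $M$ with its reduced form $\om$ and the map $F$ is a compact symplectic semitoric manifold. Its marked polygon is given by $\beta$, $\tau$ and pairs $(\la_i,h_i(\si))$ with $|h_i(\si)-\si_i|\le\de$. For some $\si$ in the cube, $h_i(\si)=h_i$ for all $i$.
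\end{theorem}

The proof occupies the rest of this section and the next two.

\subsection{Smoothness}

We call a point of $M$ at which $u_i=w_i=0$ for some $i$ a \emph{node}. If $p$ is not fixed by the circle action, a \emph{slice} at $p$ is a small surface through $p$ in the level set of $J$, transverse to the orbit. If $p$ lies on a fixed surface, a slice is a neighborhood of $p$ in that surface. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants near $p$, and $\dist$ for the distance to $p$.

\begin{lemma}\label{lem_smooth}
The space $M$ is a compact K\"ahler surface, $J$ generates an effective circle action, and $H$ is invariant. The fixed set consists of the surfaces $z_\pm=0$ and the following isolated points:
\begin{enumerate}
\item[\rm(a)] the nodes, and the points where two $\xi_j$ or two $\eta_k$ vanish. Here the Hessian of $J$ is indefinite, and the two vanishing coordinates satisfy $|z_a|^2+|z_b|^2\asymp\dist^2$;
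\item[\rm(b)] the points where $A=B=0$. Here the Hessian of $J$ is definite, and that of $H$ is not a multiple of it.
\end{enumerate}
If exactly one $z_a$ among the $\xi_j$ and $\eta_k$ vanishes at $p$, then $|z_a|^2\asymp\dist^2$ on a slice at $p$.
\end{lemma}

\begin{proof}
The normals of $\xi_1$, of the $u_i$, and of $z_-$ (or of $\eta_1$, if $L(x_-)=0$) form a basis of $\Z^{c+2}$. So $K$ is a torus of dimension $d+c-2$. Let $\widetilde K\supset K$ be the preimage of the first circle factor of $\T^{c+2}$. The $y$- and $\rho_i$-components of the normals show that $\widetilde K$ is the subgroup on which the characters $A,B,u_1w_1,\dots,u_cw_c$ all agree. Hence it preserves $V$.

Consider a point of $\widetilde M$. If $(A,B)\ne(0,0)$, at most one $C_i$ vanishes, and only if $AB\neq0$. So there are three possibilities for the set of vanishing coordinates.
\begin{itemize}
\item If $AB\ne0$, it is contained in $\{u_i,w_i\}$, $\{u_i,z_-\}$ or $\{w_i,z_+\}$ for one $i$.
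\item If $A=0\neq B$, it is $\{\xi_j\}$, $\{\xi_j,\xi_{j+1}\}$, $\{\xi_1,z_-\}$ or $\{\xi_{d'},z_+\}$. The case $B=0\ne A$ is the same with the $\eta_k$.
\item If $A=B=0$, then $L(x)=0$ by~\eqref{eqn_sum}, and the set is $\{\xi_1,\eta_1,u_1,\dots,u_c\}$ or $\{\xi_{d'},\eta_{d''},w_1,\dots,w_c\}$.
\end{itemize}
By the Delzant conditions, the corresponding normals are in each case part of a basis of $\Z^{c+2}$. For the very last set, note that modulo the normals of the $w_i$ the normal of $\eta_{d''}$ is the normal of the last top edge of $\Delta$. Therefore $K$ acts freely on $\widetilde M$.

The variety $V$ is smooth at these points. If $(A,B)\ne(0,0)$, solve the equation with $C_i=0$, if there is one, for $\xi_1$, and then solve the others for $w_i$. If $A=B=0$, solve the $i$th equation for whichever of $u_i,w_i$ vanishes. In both cases $V$ is locally a graph over the remaining coordinates. Now $\widetilde M$ is a compact level set of the momentum map of $K$ on the smooth part of $V$. Hence $M$ is a compact K\"ahler manifold of complex dimension $(d+c)-(d+c-2)=2$.

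The circle $\widetilde K/K$ has momentum map $x$ and preserves $y$. It acts freely where no coordinate vanishes. It fixes a point exactly when $(1,0,\dots,0)$ lies in the span of the normals of the vanishing coordinates, and this gives the stated fixed set.

Consider those vanishing coordinates for which we did not solve. Their differentials are independent on $V$ and vanish along the orbit of the complexification of $K$. So they induce independent complex linear forms on $T_pM$. This proves the distance estimate in (a). It also proves the estimate on slices: if $p$ is not fixed, $\ker\dd z_a$ is the complex line containing the orbit direction, and a fixed surface is tangent to $\ker\dd z_\pm$.

At a point of type (a), the function $J-J(p)$ is one of
\[
 |u_i|^2-|w_i|^2,\qquad l_{j+1}|\xi_j|^2-l_j|\xi_{j+1}|^2,\qquad m_{k+1}|\eta_k|^2-m_k|\eta_{k+1}|^2,
\]
so its Hessian is non-degenerate and indefinite. At a point of type (b) with $x=x_-$ we have
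\[
 J-x_-=m_1|\xi_1|^2+l_1|\eta_1|^2+l_1m_1\sum_i|u_i|^2,\qquad H=\beta_1(J)+|\xi_1|^2/l_1 .
\]
The Hessian of $J$ is definite and that of $|\xi_1|^2$ has rank two, which gives (b). The case $x=x_+$ is the same.
\end{proof}

\subsection{The reduced spaces}

Fix $x$ with $L(x)>0$. On $J^{-1}(x)$ we have $|C_i|^2=r_i(r_i+|x-\la_i|)$. That is, $r_i=R_i(C_i)$, where
\[
 R_i(C)=\sqrt{|C|^2+\tfrac14(x-\la_i)^2}-\tfrac12|x-\la_i| .
\]
The function $R_i\colon\C\to\R$ is convex and $1$-Lipschitz, and it is smooth unless $C=0$ and $x=\la_i$. By~\eqref{eqn_eps},
\begin{equation}\label{eqn_rsmall}
 \sum_i\max\big\{R_i(C_i):|A|\le D^{l/2},\ |B|\le D^{m/2}\big\}\le\de/2 .
\end{equation}
Equation~\eqref{eqn_sum} becomes $N(A,B)=L(x)$, where
\[
 N(A,B)=E^{-1}(|A|)+G^{-1}(|B|)+\sum_iR_i\big(\ep(A-\zeta_iB)\big).
\]
The last sum is convex and $\ep\Lambda$-Lipschitz in $B$. Let $\mu(x)$ be the sum of the $m_k$ over the one or two indices $k$ with $\tau_k(x)=\tau(x)$.

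\begin{lemma}\label{lem_reduced}
The map $(A,B)$ induces a homeomorphism from $M_x$ onto $\{N=L(x)\}/S^1\cong\CP^1$, and $M$ is connected.

Suppose that $p\in J^{-1}(x)$ is not a node, that $A(p)\ne0$, and that $B(p)\ne0$ or $\mu(x)=1$. Then near the point corresponding to $p$, the function $N$ is smooth and $\{N=L(x),\ A>0\}$ is a smooth surface, which lifts diffeomorphically to a slice at $p$.
\end{lemma}

\begin{proof}
A solution of $N=L(x)$ determines $s,t,r_i$, and hence the moduli of all coordinates. Their arguments can be chosen so that the monomials $A,B,u_iw_i$ take the required values. Two such choices differ by an element of $\T^{d+2c}$. This element can be taken in $\widetilde K$, because a vanishing monomial contains a vanishing coordinate, on which we may act as we please. So we have a continuous bijection of compact Hausdorff spaces. The target is $\CP^1$ because $N$ increases from $0$ to $\infty$, with positive derivative, along each open ray from the origin. A level with $L(x)=0$ is a single point. Thus all levels of $J$ are connected, and so is $M$.

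If $\mu(x)=1$, then $G^2$ is a polynomial with a simple zero at $0$, so $G^{-1}(|B|)$ is a smooth function of $|B|^2$. Hence $N$ is smooth near the point in question, and its radial derivative is positive. To lift the surface, take the following coordinates real and non-negative: all $\xi_j$, the $z_\pm$, a nonvanishing member of each pair $u_i,w_i$, and all $\eta_k$ but one. If $B(p)=0$, the omitted $\eta_k$ is the vanishing one. The remaining coordinates can then be solved for smoothly in terms of $(A,B)$. The lift has the smooth invariant left inverse $(|A|,B\bar A/|A|)$, so a translate of it by the circle action is a slice at $p$.
\end{proof}

In particular there is exactly one node $p_i$ for each $i$, given by $x=\la_i$ and $A=\zeta_iB$. By~\eqref{eqn_zeta}, at $p_i$ the numbers $s-\si_i$ and $t-(L(\la_i)-\si_i)$ have the same sign. By~\eqref{eqn_sum} and~\eqref{eqn_rsmall} their sum lies in $[-\de/2,0]$. Hence
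\begin{equation}\label{eqn_node}
 \si_i-\de/2\le s(p_i)\le\si_i,\qquad t(p_i)\ge\de .
\end{equation}

\section{Singular points of the models}\label{sec_singular}

We first recall how the type of a singular point is detected on a level of $J$. Criteria of this kind are used in~\cite{HP,LP2}; we include the proof of the form that we need.

\begin{lemma}\label{lem_criteria}
Let $J$ generate an effective circle action on a symplectic $4$-manifold, let $H$ be invariant, and let $p$ be a point.
\begin{enumerate}
\item[\rm(i)] Suppose that $p$ is not an isolated fixed point. If the restriction of $H$ to a slice is regular at $p$, or has a non-degenerate extremum there, then $p$ is regular, elliptic-regular or elliptic-elliptic.
\item[\rm(ii)] Suppose that $p$ is an isolated fixed point at which the Hessian of $J$ is definite. If the Hessian of $H$ is not a multiple of it, then $p$ is elliptic-elliptic.
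\item[\rm(iii)] Suppose that $p$ is an isolated fixed point at which the Hessian of $J$ is indefinite. Consider the limit values at $p$ of $(H-H(p))/\dist^2$ on the level set of $J$. If they are all positive or all negative, then $p$ is elliptic-elliptic. If both signs occur, then $p$ is focus-focus.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is not fixed, (i) is the definition of a regular or elliptic-regular point. At a fixed point choose equivariant Darboux coordinates $z_1,z_2$, and let $Q$ be the quadratic part of $H$.

On a fixed surface, $J-J(p)=\pm|z_1|^2$. If $\dd H(p)\neq0$, then $p$ is elliptic-regular. Otherwise invariance gives $Q=\alpha|z_1|^2+Q'(z_2)$. The form $Q'$ is definite by hypothesis, so $p$ is elliptic-elliptic.

At an isolated fixed point $\dd H(p)=0$. In (ii), invariance makes $Q$ a Hermitian form, which is diagonal unless the two weights are equal. So it can be diagonalized together with $J$, and the claim follows.

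In (iii), $J-J(p)=a|z_1|^2-b|z_2|^2$ with $a,b>0$ coprime, and the hypothesis describes the signs of $Q$ on the cone $J=J(p)$. If $(a,b)\ne(1,1)$, then $Q$ is a combination of $|z_1|^2$ and $|z_2|^2$. It cannot change sign on the cone, and if it is nonzero there it is independent of $J$. If $a=b=1$, then after a rotation and modulo $J$,
\[
 Q=\alpha(|z_1|^2+|z_2|^2)+2\gamma\operatorname{Re}(z_1z_2),\qquad\alpha,\gamma\in\R .
\]
The two hypotheses say that $|\alpha|>|\gamma|$ and $|\alpha|<|\gamma|$ respectively. The symplectic maps
\[
 (z_1,z_2)\mapsto(z_1\cosh\theta+\bar z_2\sinh\theta,\ z_2\cosh\theta+\bar z_1\sinh\theta)
\]
preserve $J$ and act on $(\alpha,\gamma)$ by hyperbolic rotations. So we can arrange $\gamma=0$ in the first case and $\alpha=0$ in the second. These are the elliptic-elliptic and focus-focus models.
\end{proof}

Put $\Gamma=m^3D^{m/2-1}$. Since $\de\le D$, condition~\eqref{eqn_eps} gives
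\begin{equation}\label{eqn_Gamma}
 \ep\Lambda\Gamma\le1/2 .
\end{equation}
The next lemma is the key estimate. Its constant does not depend on $x$.

\begin{lemma}\label{lem_concave}
Let $0<t\le L(x)$. If $G'(t)>\Gamma$, then $G''(t)<0$.
\end{lemma}

\begin{proof}
We have $G=\prod Y_k^{m_k/2}$, where $0<Y_k\le D$ and $\dd Y_k/\dd t=m_k$. With $\gamma_k=m_k^2/Y_k$,
\[
 \frac{G'}G=\frac12\sum_k\gamma_k,\qquad
 \frac{G''}G=\frac14\Big(\sum_k\gamma_k\Big)^2-\frac12\sum_k\frac{\gamma_k^2}{m_k}.
\]
Let $\gamma_a$ be the largest of the $\gamma_k$. There are at most $m$ indices, so $G'\le\frac m2G\gamma_a$.

If $m_a\ge2$, then $G/Y_a\le D^{m/2-1}$, and so $G'\le\Gamma$. If $\gamma_k\ge\gamma_a/(3m)$ for some $k\neq a$ and $m_a=1$, then
\[
 G\gamma_a\le G\sqrt{3m\gamma_a\gamma_k}=\sqrt{3m}\,m_k\frac{G}{\sqrt{Y_aY_k}}\le\sqrt3\,m^{3/2}D^{m/2-1},
\]
and again $G'\le\Gamma$. Thus $G'>\Gamma$ forces $m_a=1$ and $\sum_k\gamma_k\le\frac43\gamma_a$. In that case $G''/G\le(\frac49-\frac12)\gamma_a^2<0$.
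\end{proof}

\begin{prop}\label{prop_semitoric}
The triple $(M,\om,F)$ is a compact symplectic semitoric manifold, and its focus-focus points are the nodes $p_1,\dots,p_c$.
\end{prop}

\begin{proof}
Let $p\in M$ and $x=J(p)$. On $J^{-1}(x)$ the functions $H$ and $s$ differ by a constant. We apply Lemmas~\ref{lem_smooth} and~\ref{lem_criteria} in five cases.

\emph{Case I: $A=B=0$ at $p$.} The point is elliptic-elliptic by criterion (ii).

\emph{Case II: $A=0\ne B$ at $p$.} The coordinates $\xi_j$ which vanish at $p$ satisfy $|\xi_j|^2=l_js$ on $J^{-1}(x)$. So $H-H(p)=s\asymp\dist^2$, on a slice or on the level set, and (i) or the first part of (iii) applies.

\emph{Case III: $B=0\ne A$ at $p$, and $\mu(x)\ge2$.} As in Case II, $t\asymp\dist^2$. The factors of $G$ which vanish at $t=0$ are the $(m_kt)^{m_k/2}$, and their exponents add up to at least $1$. Hence $G(t)\le mtD^{m/2-1}\le\Gamma t$. By~\eqref{eqn_Gamma}, on $J^{-1}(x)$ we have
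\[
 N(E(s(p)),0)=L(x)\ge N(E(s),0)+t-\ep\Lambda G(t)\ge N(E(s),0)+t/2 .
\]
The function $s\mapsto N(E(s),0)$ is increasing, and it is Lipschitz near $s(p)>0$. So near $p$ the difference $s(p)-s$ is at least a positive multiple of $t$. Again (i) or the first part of (iii) applies.

\emph{Case IV: $p$ is not a node, $A(p)\ne0$, and $B(p)\ne0$ or $\mu(x)=1$.} By Lemma~\ref{lem_reduced}, a slice is the surface $N(E(s),B)=L(x)$ in the variables $(s,B)$. If $s$ is regular on it at $p$, then (i) applies. Otherwise $\nabla_BN=0$ at $p$. The radial derivative of $N$ is positive, so $\partial_sN>0$ there. Thus $s$ is locally a function of $B$, with Hessian $-\operatorname{Hess}_BN/\partial_sN$ at $p$. The $R_i$ are convex, so by (i) it is enough to show that $B\mapsto G^{-1}(|B|)$ has positive definite Hessian at $p$.

If $B(p)=0$ this holds because $\mu(x)=1$. If $B(p)\ne0$, the equation $\nabla_BN=0$ gives $1/G'(t)\le\ep\Lambda$. Then $G'(t)>\Gamma$ by~\eqref{eqn_Gamma}, and so $G''(t)<0$ by Lemma~\ref{lem_concave}. The eigenvalues of the Hessian are $-G''/(G')^3$ and $1/(GG')$, and both are positive.

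\emph{Case V: $p=p_i$.} Since $Y_k\ge m_kt$, we have $G'(t)\le mG(t)/(2t)$. With~\eqref{eqn_eps} and~\eqref{eqn_node} this gives $\ep\Lambda G'(t)\le1/4$ at $p$. Restrict $N$ to the pairs with $A=E(s)$ and $\zeta_iB=|\zeta_i|G(t)$. Near $(s(p),t(p))$ this is a Lipschitz function of $(s,t)$, and it increases in $t$ at rate at least $1/2$. So $N=L(x)$ has a Lipschitz solution $t=t(s)$ for $s$ near $s(p)$. At the corresponding points of $J^{-1}(x)$,
\[
 \dist^2\asymp|u_i|^2+|w_i|^2=2|C_i|\le\mathrm{const}\cdot|s-s(p)|=\mathrm{const}\cdot|H-H(p)| .
\]
Since $s-s(p)$ takes both signs, $p$ is focus-focus by (iii).
\end{proof}

\section{Marked polygons of the models}\label{sec_polygon}

\begin{lemma}\label{lem_area}
For $x_-<x<x_+$ the area of $M_x$ is $2\pi L(x)$. The height $h_i(\si)=\mathcal A(F(p_i))$ is continuous in $\si$, and $|h_i(\si)-\si_i|\le\de$.
\end{lemma}

\begin{proof}
Fix $x$ and normalize $A>0$. On $J^{-1}(x)$ we have $\dd X_j=l_j\dd s$, $\dd Y_k=m_k\dd t$ and $\dd|u_i|^2=\dd|w_i|^2=\dd r_i$. So, away from finitely many points, the reduced form is $\dd\vartheta$, where
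\[
 \vartheta=t\,\dd\arg B+\sum_ir_i\,\dd\arg C_i .
\]
We regard $\vartheta$ as a form in the variables $(A,B)$, through $t=G^{-1}(|B|)$ and $r_i=R_i(C_i)$. For $s_0\ge0$, consider in the plane $A=E(s_0)$ the compact set
\[
 \Omega=\{B:N(E(s_0),B)\le L(x)\}.
\]
For all but finitely many values $s_0$ of $s$, the curve $\{s=s_0\}\subset M_x$ is regular and avoids the zeros of $B$ and the $C_i$. It is a single circle, by Proposition~\ref{prop_semitoric} and Theorem~\ref{thm_VN}. It bounds both the region $\{s\ge s_0\}$ of $M_x$ and the planar region $\Omega$. Small circles around the zeros of $B$ and $C_i$ contribute nothing in the limit to Stokes' formula, since $t$ and $r_i$ respectively vanish there. Therefore
\begin{equation}\label{eqn_area}
 \operatorname{area}\{s\ge s_0\}=\int_\Omega\dd t\wedge\dd\arg B+\sum_i\int_\Omega\dd r_i\wedge\dd\arg C_i .
\end{equation}
Each integrand is a positive locally integrable density in the plane, which settles the sign. It is rotationally symmetric about the zero of $B$ or of $C_i$. A disc centered there has mass $2\pi$ times the boundary value of $t$ or of $r_i$.

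These densities vary continuously in $L^1_{\rm loc}$ with $s_0$ and the $\zeta_i$, and the sets $\{B:N(E(s_0),B)=L(x)\}$ have measure zero. So the right side of~\eqref{eqn_area} is continuous in $(s_0,\si)$. The left side is continuous in $s_0$, so~\eqref{eqn_area} holds for all values $s_0$ of $s$. As $s(p_i)$ is continuous in $\si$, so is $h_i(\si)$.

For $s_0=0$ the set $\Omega$ is a disc centered at $0$, and all the densities are centered at $0$. By~\eqref{eqn_sum}, the total area is $2\pi L(x)$.

For general $s_0$, inequality~\eqref{eqn_rsmall} gives
\[
 \{t\le L(x)-s_0-\de/2\}\subset\Omega\subset\{t\le L(x)-s_0\},
\]
and it shows that the sum over $i$ in~\eqref{eqn_area} is at most $2\pi\cdot\de/2$. Thus $\operatorname{area}\{s\ge s_0\}/2\pi$ is within $\de/2$ of $L(x)-s_0$. Hence $|h_i(\si)-s(p_i)|\le\de/2$, and~\eqref{eqn_node} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_precise} and~\ref{thm_construction}]
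By Proposition~\ref{prop_semitoric} and Lemma~\ref{lem_area}, the model is semitoric, and its marked polygon has the given interval, the given $\la_i$ and the given function $L$. Let $\widetilde\beta$ be its bottom boundary. We show that $\widetilde\beta-\beta$ is affine with integer slope.

The minimum of $H$ on a level of $J$ is attained where $A=0$. Over the interior of the $j$th piece of $\beta$, only $\xi_j$ vanishes there, and the stabilizer has order $l_j$. Over a corner of $\beta$ the minimum is a fixed point. So $\widetilde\beta$ and $\beta$ have the same corners and the same denominators. By the Delzant condition, both slopes jump by $1/(l_jl_{j+1})$ at the $j$th corner. Hence $\widetilde\beta-\beta$ is affine.

If $L(x_-)>0$, both initial slopes are integers. If $L(x_-)=0$, let $a/l_1$ and $a'/m'$ be the initial slopes of the bottom and top boundaries of either polygon. Then $a'l_1-am'=1$, and the initial slope of $L$ is $1/(l_1m')$. This determines $m'$, and then $a$ modulo $l_1$. So in both cases the initial slopes of $\widetilde\beta$ and $\beta$ differ by an integer. Since $\beta$, $L$ and the $\la_i$ determine $\tau$, the marked polygon is as stated.

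Finally, by Lemma~\ref{lem_area}, the continuous map $\si\mapsto\big(h_i+\si_i-h_i(\si)\big)_{i=1}^c$ sends the cube into itself. By Brouwer's theorem it has a fixed point, and there $h_i(\si)=h_i$ for all $i$.
\end{proof}

\begin{remark}
The function $\mathcal A(x,\cdot)$ is strictly increasing on $H(J^{-1}(x))$. So nodes with equal pairs $(\la_i,h_i)$ lie in the same fiber of $F$, and the construction gives tori with any number of pinches.
\end{remark}

\section{Minimal models for marked polygons}\label{sec_minimal}

We need one standard fact about fans; compare~\cite[Sections 2.5 and 2.6]{Fu}.

\begin{lemma}\label{lem_half}
Let $f_0=(0,-1),f_1,\dots,f_k,f_{k+1}=(0,1)$ be integer vectors with $\det(f_j,f_{j+1})=1$, where $k\ge2$ and $f_1,\dots,f_k$ have positive first coordinates. Write $f_{j-1}+f_{j+1}=a_jf_j$. Then some $a_j$ equals $1$.

If only one does, then after a shear fixing $f_0$ we have $f_1=(1,0)$, $f_k=(1,1)$ and $f_j=(p,q)$ with $0<q<p$, and
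\[
 p/q=[a_1,\dots,a_{j-1}],\qquad p/(p-q)=[a_k,\dots,a_{j+1}].
\]
Every coprime pair $0<q<p$ occurs in this way.
\end{lemma}

\begin{proof}
The first coordinates $p_j$ satisfy $p_1=p_k=1$ and $a_jp_j=p_{j-1}+p_{j+1}>0$. If they all equal $1$, then $a_1=a_k=1$. Otherwise a largest $p_j$ is strictly larger than its neighbors, being coprime to them, and so $a_j=1$.

If only one $a_j$ equals $1$, we are in the second case, $1<j<k$, and all the other coefficients are at least $2$. Shear so that $f_1=(1,0)$. The recursion gives $f_j=(p,q)$ with $p/q=[a_1,\dots,a_{j-1}]>1$. Write $f_k=(1,b)$. Applying $(x,y)\mapsto(x,bx-y)$ and running the recursion from the other end gives $p/(bp-q)=[a_k,\dots,a_{j+1}]>1$. This forces $b=1$.

Conversely, the two expansions define two chains of vectors which meet at $(p,q)$. Their first coordinates increase towards $p$, so the coefficient of $(p,q)$ in their union is $1$.
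\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_minimal}]
By Proposition~\ref{prop_blowdown}, we must find the marked polygons whose helix has no self-intersection number $-1$.

\emph{Case I: $\Delta$ has no vertical edge.} The slope of $L$ starts at $1/(l_1m_1)$ and ends at $-1/(l_{d'}m_{d''})$. It drops by $1$ at each $\la_i$, and by a further positive amount at each corner of $\beta$ or $\tau$. Hence
\[
 c\le\frac1{l_1m_1}+\frac1{l_{d'}m_{d''}},
\]
with equality only if there are no such corners. In particular $c\le2$. If $c=2$, there are no corners and $l_1=m_1=1$, which is type (2). If $c=1$ and both denominators exceed $1$, then both equal $2$ and there are no corners, which is type (1) up to reflection. The self-intersection numbers are $(2,2)$ and $(4,1)$ respectively, so both types are minimal.

In the remaining case, $c=1$ and after a reflection $l_1=m_1=1$. We normalize $x_-=0$, $\beta_1=0$ and $\tau_1=x$. Then $v_0=(0,1)$ and $v_{d-1}=T(1,-1)=(0,-1)$. The vectors between them lie in the open left half-plane, and there is at least one. If the helix is minimal, there is exactly one, by Lemma~\ref{lem_half} applied to their negatives. It is $(-1,k)$ with $k\ne0$, and after reflecting $H$ we have $k\ge1$. So $\beta=(x-\alpha)^+/k$ for some $\alpha>0$, and $L(x_+)=0$ gives $x_+=\alpha+k\la_1$. The self-intersection numbers are $(1-k,0,k+1)$, so minimality means $k\ne2$. This is type (3).

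\emph{Case II: $\Delta$ has a vertical edge.} After a reflection, $L(x_+)>0$. Then $l_{d'}=m_{d''}=1$, and $\widehat\Delta=\{\beta(x)\le y\le\tau(x)\}$ is a Delzant polygon with a vertical edge $e$ at $x_+$. The inequality $L(x_+)>0$ says that $\sum(x_+-\la_i)<\operatorname{length}(e)$. Conversely, since $L$ is concave, any such $\widehat\Delta$ and $\la_i$, with any heights $h_i\in(0,L(\la_i))$, define a marked polygon.

For any $b$ we have $T^c(b,-1)=(b,-1)+c(-1,0)$. So the helix has the same self-intersection numbers as $\widehat\Delta$, except that the number of $e$ is lowered by $c$. It is therefore minimal exactly when no edge of $\widehat\Delta$ other than $e$ has number $-1$, and $e$ does not have number $c-1$.

By~\cite[Section 2.5]{Fu}, a fan with $d=3$ has numbers $(1,1,1)$, a fan with $d=4$ has numbers $(n,0,-n,0)$ in some cyclic order, and a fan with $d\geq5$ is an iterated blowup of one with $d=4$. For $d\le4$ the criterion above gives types (4), (5) and (6), up to reflection of $H$, which reverses the cyclic order.

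If $d\ge5$, the fan contains two opposite vectors, which are $(0,\pm1)$ in a suitable basis. By Lemma~\ref{lem_half}, a side of this line containing at least two vectors contains one with number $-1$, which must be the normal of $e$. So one side is as in the second part of the lemma, with $(p,q)$ the normal of $e$, and the other side holds a single vector $(-1,n)$. The vectors $(0,1)$, $(-1,n)$ and $(0,-1)$ have numbers $-n-1$, $0$ and $n$. Minimality is thus equivalent to $n\notin\{0,-1\}$. Reversing the orientation replaces $(q,n)$ by $(p-q,-n-1)$, so we may take $n\ge1$. This is type (7), and it has $d\ge6$.

The exponents in $A$ and $B$ are the absolute values of the determinants of the edge normals with a primitive horizontal vector, which gives the stated monomials. The types are mutually exclusive because they are distinguished by $d$, $c$ and the number of vertical edges.
\end{proof}

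\section{Examples}\label{sec_examples}

\subsection{A minimal model with no underlying toric action}\label{sec_ex7}

Take type (7) with $(p,q,n)=(2,1,1)$ and $c=1$. One such marked polygon is given on $[0,29]$ by
\[
 \beta=\max\big(-\tfrac x2,\,-14\big),\qquad\tau=\min\big(-\tfrac x3,\,4-\tfrac x2,\,18-x\big),\qquad\la_1=27 .
\]
The edge $e$ has length $3>29-27$, and the helix has self-intersection numbers $(-2,-2,-2,0,1,-2)$. The model is the quotient by a $5$-torus of the subset of $\C^8$ on which
\[
 uw=\ep\big(\xi_1^2\xi_2-\zeta\,\eta_1^3\eta_2^2\eta_3\big)
\]
and, for some $J,H\in\R$,
\begin{align*}
 |\xi_1|^2&=J+2H,&|\eta_1|^2+3|u|^2&=-J-3H,&|u|^2-|w|^2&=J-27,\\
 |\xi_2|^2&=H+14,&|\eta_2|^2+2|u|^2&=8-J-2H,&|z_+|^2&=29-J,\\
 &&|\eta_3|^2+|u|^2&=18-J-H.
\end{align*}
The level $J=27$ contains three non-free orbits: the focus-focus point, and the orbits $\xi_1=0$ and $\eta_2=0$, whose stabilizers have order two. For a subcircle of a toric action in dimension four, a non-extremal level contains at most two non-free orbits, because they lie over the boundary of the polygon. So this circle action does not extend to a toric one.

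\subsection{The polygon of the coupled angular momenta}

Type (3) with $k=1$, $\la_1=2$ and $\alpha=5$ is, up to translation, the polygon of the coupled angular momenta system in~\cite{KPP}. Its equation is $uw=\ep(\xi_1\xi_2-\zeta\eta_1)$, so $V$ is a graph over $\C^4$. The group $K$ is a $2$-torus, which acts through one character on $(\xi_1,w)$ and through another on $(\xi_2,u)$. The momentum map is $F=(|\xi_1|^2-|\xi_2|^2+5,\ |\xi_1|^2)$.

\section{Proof of Theorem~\ref{thm_all}}\label{sec_all}

The idea of producing a given Taylor series by altering the system along the singular fiber, away from the singular point, is due to \VN~\cite{VN1}. The relation between systems with the same marked polygon is also studied in~\cite{LP2}. Here we keep $(M,\om,J)$ fixed and change only $H$.

\begin{lemma}\label{lem_correction}
Let $(M,\om,(J,H))$ be a compact symplectic semitoric manifold. Let $\chi\colon M\to[0,1]$ be smooth, invariant, and constant near each focus-focus point. At each focus-focus value, prescribe a formal series in $(x,h)$ which vanishes there and has $h$-derivative greater than $-1$.

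Then there is a smooth function $\psi$ with these Taylor series, supported arbitrarily close to the focus-focus values, such that $(J,H')=(J,H+\psi(J,H)\chi)$ is semitoric. It has the same marked polygon as $(J,H)$, and the same focus-focus fibers with the same cyclic orders.
\end{lemma}

\begin{proof}
We work near one focus-focus value, which we move to the origin. By Borel's lemma there is a smooth function $\psi_0$ with the prescribed series. Let $\kappa=\partial_h\psi_0(0)>-1$. Choose compactly supported smooth functions $g$ and $b$ on $\R$ such that $g(h)=\kappa h$ near $0$ and $g'>-1$, while $0\le b\le1$ and $b=1$ near $0$. For small $r>0$ put
\[
 \psi(x,h)=b(x/r^2)\Big(r\,g(h/r)+b(h/r)\big(\psi_0(x,h)-\kappa h\big)\Big).
\]
Then $\psi=\psi_0$ near the origin, $\psi=O(r)$, and $\partial_h\psi\ge\min g'-O(r)$. So in the identity
\[
 \dd J\wedge\dd H'=(1+\chi\,\partial_h\psi)\,\dd J\wedge\dd H+\psi\,\dd J\wedge\dd\chi
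\]
the first coefficient is bounded below by a positive constant for small $r$. Near the singular fiber, $\dd J\wedge\dd H$ is bounded away from zero on the support of $\dd\chi$. Hence for small $r$ the singular points are unchanged. Near a focus-focus point, $(J,H')$ is the composition of $(J,H)$ with a local diffeomorphism. Near the other singular points, $H'=H$. So $(J,H')$ is semitoric, with the same $\beta$, $L$ and $\la_i$.

On $J^{-1}(0)$ the functions $H'$ and $H$ have the same sign, so the singular fiber and its height are unchanged. On that fiber, the flow of $H'$ is a positive reparametrization of the flow of $H$ modulo the circle action. So the cyclic order is unchanged too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
By Theorem~\ref{thm_PPT}, it is enough to realize arbitrary transition series, and arbitrary action series with the given constant terms.

\emph{Step 1: the transition series.} For each focus-focus point with index $\nu\ne0$ in its fiber, apply Lemma~\ref{lem_correction} with $\chi=1$ near that point and $\chi=0$ near the other focus-focus points. This replaces $\mathcal E_\nu$ by $\mathcal E_\nu\circ\Psi^{-1}$, where $\Psi(x,h)=(x,h+\psi(x,h))$, and leaves the other Eliasson maps unchanged. The Taylor series of $\Psi$ is an arbitrary orientation-preserving formal diffeomorphism which fixes the focus-focus value and preserves $x$. So the transition series can be prescribed. This step is empty if the pairs $(\la_i,h_i)$ are distinct.

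\emph{Step 2: the action series.} We again write $H$ for the current Hamiltonian. The fibers are treated independently within a single correction, so we describe one, with value at the origin. Modulo the circle action, the regular part of the fiber is a finite union of orbits of the flow of $H$, each parametrized by $\R$. Fix a large number $\Theta$. Choose $\chi$ equal to $1$ on a segment of duration $\Theta$ of one orbit, and equal to $0$ near the focus-focus points and near the other orbits of the fiber.

Apply Lemma~\ref{lem_correction}. The Eliasson maps do not change, so the function $S$ of~\eqref{eqn_S} changes by
\[
 \varphi(x,h)=\operatorname{area}\{H'\le h\}-\operatorname{area}\{H\le h\},
\]
where the areas are taken in $M_x$. We must show that $\varphi$ can have any Taylor series without constant term.

Near the fiber, and modulo the circle action, the support of $\chi$ lies in a flow box. It has coordinates $(x,h,\theta)$, where $\theta$ is the time of the flow of $H$, and the reduced area element is $\dd h\,\dd\theta$. For small $r$ in the lemma, $H'$ is increasing in $h$ on the box. Therefore
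\[
 \varphi(x,h)=\int\big(f(x,h,\theta)-h\big)\,\dd\theta,\qquad\text{where }f+\psi(x,f)\,\chi(x,f,\theta)=h .
\]
Write $\chi_0(\theta)=\chi(0,0,\theta)$, and write the series of $\psi$ as $\kappa'x+\kappa h+\psi_2+\psi_3+\cdots$, with $\psi_n$ homogeneous of degree $n$. The linear part of $f$ in $(x,h)$ is $f_1=(h-\kappa'\chi_0x)/(1+\kappa\chi_0)$. So the linear part of $\varphi$ is
\[
 -(\kappa'x+\kappa h)\int\frac{\chi_0}{1+\kappa\chi_0}\,\dd\theta .
\]
The coefficient of $h$ tends to $+\infty$ as $\kappa\to-1$, and its limit as $\kappa\to\infty$ is at most $-\Theta$. It therefore takes the required value if $\Theta$ was chosen large enough. The coefficient of $x$ is then prescribed by the choice of $\kappa'$.

For $n\ge2$, the part of $\varphi$ of degree $n$ is
\[
 -\int\frac{\chi_0}{1+\kappa\chi_0}\,\psi_n(x,f_1)\,\dd\theta
\]
plus terms determined by $\chi$ and the parts of $\psi$ of lower degree. This linear map of $\psi_n$ sends $x^ah^b$ to $-x^ah^b\int\chi_0(1+\kappa\chi_0)^{-b-1}\dd\theta$ plus monomials of lower degree in $h$. It is triangular with nonzero diagonal entries, and so it is invertible. Hence the $\psi_n$ can be chosen one after another to give $\varphi$ the required series.
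\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{Au} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1} (2007), 51--91.

\bibitem{De} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{DH} A.~De Meulenaere and S.~Hohloch, \emph{A family of semitoric systems with four focus-focus singularities and two double pinched tori}, arXiv:1911.11883.

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{Gr} M.~Gross, \emph{Examples of special Lagrangian fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 81--109.

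\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{HS} J.~Hausen and H.~S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. \textbf{225} (2010), 977--1012.

\bibitem{HP} S.~Hohloch and J.~Palmer, \emph{A family of compact semitoric systems with two focus-focus singularities}, arXiv:1710.05746.

\bibitem{KPP} D.~M. Kane, J.~Palmer, and \'A.~Pelayo, \emph{Minimal models of compact symplectic semitoric manifolds}, arXiv:1610.05423.

\bibitem{LP1} Y.~Le Floch and J.~Palmer, \emph{Semitoric families}, arXiv:1810.06915.

\bibitem{LP2} Y.~Le Floch and J.~Palmer, \emph{Families of four-dimensional integrable systems with $S^1$-symmetries}, arXiv:2307.10670.

\bibitem{Mu} H.~Mura, \emph{Semitoric systems with $2n$ focus-focus singularities}, arXiv:2608.28197.

\bibitem{Pa} J.~Palmer, \emph{Integrable systems with symmetries: toric, semitoric, and beyond}, arXiv:2510.05337.

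\bibitem{PPT} J.~Palmer, \'A.~Pelayo, and X.~Tang, \emph{Semitoric systems of non-simple type}, arXiv:1909.03501.

\bibitem{PV1} \'A.~Pelayo and S.~\VN, \emph{Semitoric integrable systems on symplectic $4$-manifolds}, Invent. Math. \textbf{177} (2009), 571--597.

\bibitem{PV2} \'A.~Pelayo and S.~\VN, \emph{Constructing integrable systems of semitoric type}, Acta Math. \textbf{206} (2011), 93--125.

\bibitem{VN1} S.~\VN, \emph{On semi-global invariants for focus-focus singularities}, Topology \textbf{42} (2003), 365--380.

\bibitem{VN2} S.~\VN, \emph{Moment polytopes for symplectic manifolds with monodromy}, Adv. Math. \textbf{208} (2007), 909--934.

\end{thebibliography}

\end{document}
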